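# Coanalytic Hamel bases and two-point sets without countable choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanovei and Schindler built a model of ZF + ¬AC_ω(ℝ) with a $\Delta^1_3$ Hamel basis, and Schilhan obtained $\Delta^1_2$ in another model. We show that the Kanovei–Schindler model has a $\Pi^1_1$ Hamel basis, a $\Pi^1_1$ transcendence basis, a $\Delta^1_3$ Burstin basis and a $\Pi^1_1$ two-point set. The first three bounds are optimal. This answers all three questions at the end of their paper.

## 1. Introduction

A *Burstin basis* is a Hamel basis that is also a Bernstein set. A *two-point set*, or Mazurkiewicz set, is a subset of the plane meeting every line in exactly two points. Pointclasses are lightface unless parameters are mentioned.

### Previous results

Miller [Mi1] constructed a $\Pi^1_1$ Hamel basis and a $\Pi^1_1$ two-point set in $L$. Neither kind of set requires a well-ordering of $\mathbb R$: see [BSWY] for Hamel bases, and [Mi2], [BS] for two-point sets. The same holds for Burstin bases [BCSWY].

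Kanovei and Schindler [KS] constructed a model $H$ of ZF + ¬AC_ω(ℝ) with $\Delta^1_2$ Luzin and Sierpiński sets, a $\Delta^1_3$ Bernstein set and a $\Delta^1_3$ Hamel basis. They asked three questions:

1. Can these complexities be lowered?
2. Does $H$ have a Burstin basis?
3. Does $H$ have a two-point set?

The best subsequent result I know is due to Schilhan [Sc2, Theorem 1.4]. In a different model of ZF + ¬AC_ω(ℝ), he obtains definable maximal independent sets for all analytic hypergraphs. In particular he gets $\Delta^1_2$ Hamel and transcendence bases, but his Bernstein set is only $\Delta^1_4$. His Theorem 1.3 includes a two-point set, with no bound on its complexity.

### New results

**Theorem A.** *The Kanovei–Schindler model $H$, which has an infinite Dedekind-finite set of reals, contains:*

1. *a $\Pi^1_1$ Hamel basis and a $\Pi^1_1$ transcendence basis of $\mathbb R$ over $\mathbb Q$;*
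2. *a $\Delta^1_3$ Burstin basis;*
3. *a $\Pi^1_1$ two-point set;*
4. *$\Delta^1_2$ Vitali, Luzin and Sierpiński sets.*

*The sets in (1) and (3) have perfect subsets. None of the bounds in (1), (2), (4) can be lowered in any model of* ZF + ¬AC_ω(ℝ).

The Luzin and Sierpiński sets are those of [KS, Corollary 2.5]. Everything else is proved below. Regarding (3), the existence of a Borel two-point set is open even in ZFC [OP, Problem 5.1].

| With ¬AC_ω(ℝ) | [KS] | [Sc2, Thm 1.4] | Theorem A |
|---|---|---|---|
| Hamel basis | $\Delta^1_3$ | $\Delta^1_2$ | $\Pi^1_1$ |
| Transcendence basis | – | $\Delta^1_2$ | $\Pi^1_1$ |
| Bernstein set | $\Delta^1_3$ | $\Delta^1_4$ | $\Delta^1_3$ |
| Burstin basis | – | – | $\Delta^1_3$ |
| Two-point set | – | – | $\Pi^1_1$ |
| Luzin and Sierpiński sets | $\Delta^1_2$ | $\Delta^1_2$ | $\Delta^1_2$ |

The methods also give two theorems that do not depend on the model.

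**Theorem B (ZF).** *If some Hamel basis is $\Sigma^1_2$ in a real parameter, then there is a coanalytic Hamel basis with a perfect subset. The same holds for transcendence bases.*

**Theorem C (ZF).** *Assume the Sacks property over $L$, in the following form:*

(S) *For every $f\in\omega^\omega$ there is $S\in L$ with $f(n)\in S(n)$ and $|S(n)|\le 2^{(n+1)^2}$ for all $n$.*

*Then there is a $\Pi^1_1$ two-point set with a perfect subset.*

A complexity reduction for Hamel bases is asked for in [FP, Question 40]. Theorem B provides one at the first level, with parameters allowed. By Theorems B and C and [Sc1], the iterated Sacks model over $L$, where $2^{\aleph_0}=\aleph_2$, has a coanalytic Hamel basis and a coanalytic two-point set. The perfect subsets settle the Hamel basis and two-point set cases of [Vi, Problem 5.8].

## 2. Preliminaries

Projective sets are given by formulas, and real numbers are coded by their Dedekind cuts. Perfect sets are nonempty.

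We use Shoenfield absoluteness, and $\Sigma^1_1$ absoluteness for transitive models of ZFC⁻. The usual closure properties of $\Sigma^1_1,\Pi^1_1,\Sigma^1_2,\Pi^1_2$ and the $\Pi^1_1$ uniformization theorem hold in ZF, since each instance can be checked in some $L[x]$. We also use the Mansfield–Solovay theorem: *a $\Sigma^1_2(e)$ set is contained in $L[e]$ or has a perfect subset.* Its proof, a derivative argument on the Shoenfield tree inside $L[e]$, needs no choice.

### The model

In $L$, [KS] construct an increasing sequence $(\mathbb P_\xi)_{\xi<\omega_1}$ of countable sets of perfect subtrees of $2^{<\omega}$. Each $\mathbb P_\xi$ is ordered by inclusion and is closed under restricting a tree to one of its nodes. We have $\mathbb P_{\xi+1}=\mathbb P_\xi\cup\mathcal T_\xi$, where $\mathcal T_\xi$ is their $\mathbb Q_\xi$. Put $\mathbb P=\bigcup_\xi\mathbb P_\xi$.

Let $g$ be generic over $L$ for the finite support product of $\omega$ copies of $\mathbb P$, and let $A$ be the set of its coordinate reals. Then
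$$H=\mathrm{HOD}^{L[g]}_{A\cup\{A\}}.$$
We use the following facts.

**(F1)** $\mathbb P^n$ is ccc in $L$ [KS, Lemma 1.5]. By genericity of $g$, every $n$-tuple of distinct members of $A$ is $\mathbb P^n$-generic over $L$, and $A\cap[T]$ is infinite for every $T\in\mathbb P$.

**(F2)** Every real of $H$ lies in $L[a]$ for some finite $a\subseteq A$. In $H$, the set $A$ is $\Pi^1_2$, infinite and Dedekind-finite, so AC_ω(ℝ) fails [KS, Lemmas 2.1, 2.2].

**(F3)** $H$ satisfies (S). This is [KS, Lemma 1.9] with a weaker bound. For $\mathbb P^N$, its proof leaves at most $2^{N(n+1)}$ possibilities for $f(n)$ when $n$ is large, which suffices.

For a *successor* ordinal $\xi<\omega_1$, let $M_\xi$ be the model $J_{\alpha_\xi}$ of [KS], and let $K_\xi=\bigcup\{[T]:T\in\mathcal T_\xi\}$, computed in $H$. The $M_\xi$ are countable transitive models of ZFC⁻ that increase to $L_{\omega_1}$. The recursion in [KS] makes $<_L$-least choices, and $\xi\mapsto(M_\xi,\mathbb P_\xi,\mathcal T_\xi)$ is $\Sigma_1$ over $L_{\omega_1}$ without parameters.

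**Lemma 2.1.** *For successor $\xi<\omega_1$:*

1. *$\mathbb P_\xi$ is countable in $M_\xi$, and $A\subseteq K_\xi$.*
2. *Every $k$-tuple of distinct members of $K_\xi$ is $\mathbb P_\xi^k$-generic over $M_\xi$.*

*Moreover, if $a\subseteq A$ is finite, each real of $L[a]$ lies in $M_\xi[a]$ for all large successor $\xi$.*

*Proof.* We refer to the clauses of the construction in [KS, §1]. At stage $\xi$, the family $\mathcal T_\xi$ is obtained by fusion from a system $(T^m_s:m<\omega,\ s\in2^{<\omega})$ of members of $\mathbb P_\xi$.

(1) If $\xi=\eta+1$, the system of stage $\eta$ belongs to $M_\xi$. It enumerates $\mathbb P_\eta$ by clause (b), and it yields an enumeration of $\mathcal T_\eta$. The inclusion $A\subseteq K_\xi$ holds because $\mathcal T_\xi$ is predense in $\mathbb P$ [KS, Corollary 1.4].

(2) Let $x_1,\dots,x_k\in K_\xi$ be distinct. There are $m_i$ such that, for every $n$, we have $x_i\in[T^{m_i}_{s_i}]$ for some $s_i\in2^{n+1}$. The stems grow with $n$ by (c) and (d), so the pairs $(m_i,s_i)$ are distinct for large $n$. By (f), (ii) and (iv), any given dense open $D\subseteq\mathbb P_\xi^k$ in $M_\xi$ contains $(T^{m_i}_{s_i})_{i\le k}$ for large $n$.

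Thus $G=\{\vec T\in\mathbb P_\xi^k:\forall i\ x_i\in[T_i]\}$ meets every such $D$. It is a filter because, for each $T$, the trees $T'$ with $T'\subseteq T$ or $[T']\cap[T]=\emptyset$ form a dense open set.

Finally, by the ccc, a nice $\mathbb P^k$-name for a real is a $\mathbb P_\xi^k$-name in $M_\xi$ for all large $\xi$. ∎

## 3. Bases of analytic pregeometries

A *$\Sigma^1_1$ pregeometry* is a closure operator $\mathrm{cl}$ on $\mathbb R$, with finite character and exchange, for which the relation $x\in\mathrm{cl}\{y_1,\dots,y_n\}$ on $\mathbb R\times\mathbb R^{<\omega}$ is $\Sigma^1_1$. Examples are $\mathbb Q$-linear span, relative algebraic closure, and $X\mapsto X+\mathbb Q$. Their bases are the Hamel bases, transcendence bases and Vitali sets.

**Theorem 3.1.** *In $H$, every $\Sigma^1_1$ independent set of a $\Sigma^1_1$ pregeometry extends to a $\Delta^1_2$ basis.*

As in [Sc1], the basis is a union of $\aleph_1$ simple sets coded in $L$, obtained from mutual genericity over countable models. The next lemma adapts to countable models the absoluteness argument of [BSWY] and [KS, Claim 2.9].

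Fix a successor $\xi$, and write $M=M_\xi$, $\mathbb C=\mathbb P_\xi$, $K=K_\xi$. For finite $a\subseteq K$, let $\mathbb C^a$ be the product with one factor for each member of $a$, and let $G_a$ be the corresponding generic filter.

**Lemma 3.2.** *Let $a,b_1,\dots,b_l\subseteq K$ be finite. Suppose that reals $x\in M[a]$ and $y_i\in M[b_i]$ satisfy a $\Sigma^1_1$ formula $\theta(x,y_1,\dots,y_l)$. Then $\theta(x,y'_1,\dots,y'_l)$ holds for some $y_i'\in M[a\cap b_i]$.*

*Proof.* Regard the reals as members of $\omega^\omega$. Write $\theta$ as $\exists w\,(x,\vec y,w)\in[T]$ for a recursive tree $T$. Put $u=a\cup\bigcup_i b_i$ and $d=u\setminus a$. By absoluteness there is a witness $w\in M[u]$.

In $M$, take names $\dot x,\dot y_i,\dot w$ for these reals in the forcings $\mathbb C^a,\mathbb C^{b_i},\mathbb C^u$ respectively. Take $(p,q)\in G_a\times G_d$ forcing that they form a branch of $T$. Let $E_n$ be the dense open set of $r\in\mathbb C^u$ such that $r{\restriction}a$ decides $\dot x{\restriction}n$, each $r{\restriction}b_i$ decides $\dot y_i{\restriction}n$, and $r$ decides $\dot w{\restriction}n$.

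For each $n$ and each $p'\in\mathbb C^a$, the set
$$\{q'\in\mathbb C^d:\exists p''\le p'\ (p'',q')\in E_n\}$$
is dense. In $M$ there are only countably many of these sets, so some filter $h\in M$ contains $q$ and meets them all. For each $n$, the set $\{p'':\exists q'\in h\ (p'',q')\in E_n\}$ is then dense in $\mathbb C^a$ and lies in $M$. Hence the filter $G_a\times h$ meets every $E_n$.

This filter therefore decides complete values $x,y_i',w'$ for the names. It contains $(p,q)$, so $(x,\vec y\,',w')\in[T]$. Finally, $y'_i$ is determined by $G_{a\cap b_i}$, $h$ and $\dot y_i$, so $y_i'\in M[a\cap b_i]$. ∎

**Lemma 3.3.** *In $H$, let $I$ be an independent analytic set with a code $e\in M$. There is an independent analytic set $I^+\supseteq I$ whose closure contains $\mathbb R\cap M[a]$ for every finite $a\subseteq K$. A code for $I^+$ is obtained uniformly from $e$, $\mathbb C$, and enumerations of $M$ and $\mathcal T_\xi$.*

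*Proof.* Use the enumeration of $M$ to list its $\mathbb C^n$-names for real numbers as $(\tau^n_j)_{j<\omega}$. For $a\in[K]^n$, listed in lexicographic order, put $x^a_j=\tau^n_j[a]$. Let $I^+$ consist of $I$ and all $x^a_j$ such that
$$x^a_j\notin\mathrm{cl}\bigl(I\cup\{x^b_i:b\subsetneq a,\ i<\omega\}\cup\{x^a_i:i<j\}\bigr).\tag{3.1}$$
By induction on $|a|$ and then on $j$, every $x^a_j$ lies in $\mathrm{cl}(I^+)$.

*Independence.* Take finitely many pairs $(a,j)$ satisfying (3.1). List the distinct sets that occur as $a_1,\dots,a_m$, in order of nondecreasing size. Order the pairs $(a_k,j)$ lexicographically by $(k,j)$. By exchange, it suffices to show that no $x^{a_k}_j$ in this list is in the closure of $I$ and its predecessors.

Otherwise, writing $a=a_k$, we have
$$x^a_j\in\mathrm{cl}\bigl(I\cup\{x^a_i:i<j\}\cup\{y_1,\dots,y_l\}\bigr),$$
where each $y_t$ lies in some $M[a_i]$ with $i<k$. This is a $\Sigma^1_1$ statement about $\vec y$ and the real $(e,x^a_0,\dots,x^a_j)\in M[a]$. Since $a\cap a_i\subsetneq a$ for $i<k$, Lemma 3.2 contradicts (3.1).

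*Complexity.* By finite character, (3.1) is the conjunction of a recursive list of negated $\Sigma^1_1$ statements about $e$ and finitely many named reals of $M[a]$. Each statement is true iff it holds in $M[a]$, that is, iff it is forced over $M$ by some $\vec T\in\mathbb C^n$ with $a\in\prod_i[T_i]$.

Let $v$ be a real coding $e$, $\mathbb C$, the two enumerations and the satisfaction relation of $M$. Then (3.1), "$a\subseteq K$" and "$x=x^a_j$" are arithmetical in $v$, by fixed formulas. So $I^+$ is $\Sigma^1_1(v)$, by a fixed formula. ∎

*Proof of Theorem 3.1.* In $L$, define codes $e_\alpha$ ($\alpha<\omega_1$) for analytic sets $I_\alpha$. Let $I_0$ be the given set. To obtain $e_{\alpha+1}$, take the least successor $\xi>\alpha$ with $e_\alpha\in M_\xi$, and form the code from Lemma 3.3 using the $<_L$-least enumerations. At a limit $\alpha$, code the union using the $<_L$-least enumeration of $\alpha$.

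This recursion is $\Sigma_1$ over $L_{\omega_1}$, so $\{e_\alpha:\alpha<\omega_1\}$ is $\Sigma^1_2$. Interpret the codes in $H$. The sets $I_\alpha$ increase, and by induction they are independent. Thus $B=\bigcup_\alpha I_\alpha$ is an independent $\Sigma^1_2$ set. It spans $\mathbb R$ by (F2) and Lemmas 2.1 and 3.3.

Finally, $x\notin B$ iff $x\in\mathrm{cl}(F)$ for some finite $F\subseteq B\setminus\{x\}$. So $B$ is $\Delta^1_2$. ∎

In particular, $H$ has a $\Delta^1_2$ Vitali set.

## 4. From $\Sigma^1_2$ to $\Pi^1_1$

Making each member of a set encode the witness for its membership is a familiar strategy; see [Mi1] and, in combination with uniformization, [Tö]. Here we do the encoding by adding a member of a fixed perfect subset of the basis.

Call a perfect set $P\subseteq\mathbb R$ a *coding set*, with maps $\varphi:\mathbb R\to2^\omega$ and $p:\mathbb R\times2^\omega\to P$, if
$$\varphi\bigl(b+p(b,z)\bigr)=z\qquad\text{for all }b\in\mathbb R,\ z\in2^\omega.$$

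**Lemma 4.1 (ZF).**

1. *There is an algebraically independent coding set with $P,\varphi,p$ all $\Delta^1_1$.*
2. *Every $\mathbb Q$-linearly independent perfect set $P_0$ contains a coding set with $P,\varphi,p$ all $\Delta^1_1$ in a real parameter.*

*Proof.* In case (1), put $P_0=\mathbb R$. We construct rationals $t_n$ and closed rational intervals $J_s$ ($s\in4^{<\omega}$) whose interiors meet $P_0$. For $|s|=n$, the intervals $J_{s^\frown i}$ are to be disjoint subintervals of $J_s$ of length at most $2^{-n}$, with
$$\operatorname{frac}(t_ny)\in\left(\tfrac i4,\tfrac{i+1}4\right)\qquad\text{for all }y\in J_{s^\frown i}.\tag{4.1}$$
In case (1) we also require, as in Mycielski's construction of independent perfect sets, that none of the first $n$ nonzero integer polynomials has a zero on a product of distinct intervals of level $n+1$.

Given level $n$, choose distinct points $x_{s,i}\in P_0\cap\operatorname{int}J_s$ for $s\in4^n$ and $i<4$. In case (1), choose them algebraically independent. In both cases they are linearly independent over $\mathbb Q$. By Kronecker's theorem, $\{(tx_{s,i})_{s,i}:t\in\mathbb R\}$ is dense modulo 1. Hence some rational $t_n$ satisfies (4.1) at all the points $x_{s,i}$. Sufficiently small intervals around these points meet every requirement.

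The requirements on the rational data are arithmetical in a code for $P_0$. Taking the least suitable data at each level makes the whole system arithmetical in that code. Let $P=\bigcap_n\bigcup_{|s|=n}J_s$. This is a perfect subset of $P_0$, and it is algebraically independent in case (1).

Put $\varphi(y)(n)=\lfloor2\operatorname{frac}(t_ny)\rfloor$. Given $b,z,n$, the set of $\vartheta\in\mathbb R/\mathbb Z$ with $\lfloor2\operatorname{frac}(t_nb+\vartheta)\rfloor=z(n)$ is a half-open arc of length $1/2$. It therefore contains one of the four arcs $(i/4,(i+1)/4)$. Let $i_n$ be the least such $i$, and let $p(b,z)$ be the point of $\bigcap_nJ_{(i_0,\dots,i_n)}$. By (4.1), $\varphi(b+p(b,z))=z$. ∎

**Lemma 4.2 (ZF).** *Let $P$ be a coding set with $P,\varphi,p$ all $\Delta^1_1$. If there is a $\Sigma^1_2$ Hamel basis $B\supseteq P$, then there is a $\Pi^1_1$ Hamel basis containing $P$. The same holds for transcendence bases, and relative to any real.*

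*Proof.* By uniformization, the $\Sigma^1_2$ set $B\setminus P$ is the domain of a function with $\Pi^1_1$ graph. Coding pairs by members of $2^\omega$, we obtain a $\Pi^1_1$ set $U\subseteq2^\omega$ and a total $\Delta^1_1$ function $\beta:2^\omega\to\mathbb R$ that maps $U$ bijectively onto $B\setminus P$. Define
$$\psi(z)=\beta(z)+p(\beta(z),z),\qquad B'=P\cup\psi[U].$$
Since $\varphi(\psi(z))=z$,
$$y\in B'\iff y\in P\ \lor\ \bigl(\varphi(y)\in U\ \land\ \psi(\varphi(y))=y\bigr).$$
So $B'$ is $\Pi^1_1$.

The set $B'$ arises from $B$ by fixing $P$ and replacing each $b\in B\setminus P$ by $b+p_b$, for some $p_b\in P$. This substitution extends to an automorphism of the $\mathbb Q$-vector space $\mathbb R$ in the first case, and of the field $\mathbb Q(B)$ in the second. Its inverse is given by $b\mapsto b-p_b$. Hence $B'$ is again a basis. ∎

*Proof of Theorem A(1).* By Theorem 3.1, the set $P$ of Lemma 4.1(1) extends in $H$ to a $\Sigma^1_2$ Hamel basis, and also to a $\Sigma^1_2$ transcendence basis. Apply Lemma 4.2. ∎

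*Proof of Theorem B.* Let $B$ be a $\Sigma^1_2(e)$ basis. If $B$ has a perfect subset, apply Lemmas 4.1(2) and 4.2.

Otherwise $B\subseteq L[e]$ by Mansfield–Solovay, so $\mathbb R\subseteq L[e]$. Take $P$ from Lemma 4.1(1). Add to it each real that is outside the closure of $P$ together with that real's $<_{L[e]}$-predecessors. The result is a basis. It is $\Sigma^1_2(e)$, because "$v$ lists the predecessors of $x$" is $\Sigma^1_2(e)$ and non-membership in the closure is $\Pi^1_1$ in $x,v$. Apply Lemma 4.2. ∎

## 5. A Burstin basis

For finite $a\subseteq A$, put $\mathbb R_a=\mathbb R\cap L[a]$ and $\mathbb R_{<a}=\operatorname{span}\bigcup_{b\subsetneq a}\mathbb R_b$. Lemmas 2.1 and 3.2, applied to the formula $x=y_1+\dots+y_l$, give
$$\mathbb R_a\cap\operatorname{span}\bigcup_{b\not\supseteq a}\mathbb R_b=\mathbb R_{<a}.\tag{5.1}$$

A set is *Marczewski null* if every perfect set has a perfect subset disjoint from it. In ZFC these sets form a translation-invariant $\sigma$-ideal. Following the approach of [BCSWY], Kanovei and Schindler identified the next statement as the missing step towards a Burstin basis, and left it open [KS, §3].

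**Theorem 5.1.** *For every finite $a\subseteq A$, the set $\mathbb R_{<a}$ is Marczewski null in $L[a]$.*

The idea is as follows. If a function of $k$ variables is a sum of functions that each omit a variable, then its alternating sum over the corners of any box is zero. We build a name for a perfect set on which this never happens.

*Proof.* The case $a=\emptyset$ is trivial. Let $c=(c_1,\dots,c_k)$ list $a$, with $k\ge1$.

A *scheme* is a family $(I_s)_{s\in2^{<\omega}}$ of closed rational intervals such that $I_s$ has length at most $2^{-|s|}$ and $I_{s^\frown0},I_{s^\frown1}$ are disjoint subintervals of $I_s$. A scheme defines a continuous injection $2^\omega\to\mathbb R$.

Given a perfect set $X$ in $L[a]$, take a scheme in $L[a]$ whose injection has range in $X$. By Lemma 2.1, there are $M=M_\xi$, $\mathbb C=\mathbb P_\xi$ and a $\mathbb C^k$-name $\dot I\in M$ such that $\dot I[c]$ is this scheme. We may assume that every condition forces $\dot I$ to be a scheme. For a tuple $u$ that is $\mathbb C^k$-generic over $M$, let $\pi_u$ be the injection defined by $\dot I[u]$.

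Write a $2k$-tuple as $(u_i^j:1\le i\le k,\ j<2)$. Its *corners* are the tuples $u^\varepsilon=(u_1^{\varepsilon_1},\dots,u_k^{\varepsilon_k})$ for $\varepsilon\in2^k$. Put $|\varepsilon|=\sum_i\varepsilon_i$.

**Claim.** *There is a continuous map $\Phi:(2^\omega)^k\times2^\omega\to2^\omega$, coded in $M$ and injective in its last argument, such that*
$$\sum_{\varepsilon\in2^k}(-1)^{|\varepsilon|}\,\pi_{u^\varepsilon}\bigl(\Phi(u^\varepsilon,t_\varepsilon)\bigr)\ne0\tag{5.2}$$
*whenever $(u_i^j)$ is $\mathbb C^{2k}$-generic over $M$ and the $t_\varepsilon\in2^\omega$ are arbitrary.*

*Proof of the Claim.* Work in $M$, and enumerate $\mathbb C^{2k}$ as $(q_m)_{m<\omega}$. We construct integers $n_0<n_1<\cdots$ and maps $\Phi_m:(2^{n_m})^k\times2^m\to2^{<\omega}$ with
$$\Phi_{m+1}(v,t^\frown i)\supseteq\Phi_m(v{\restriction}n_m,t)^\frown i.\tag{5.3}$$
Start with $n_0=0$ and the empty string as the value of $\Phi_0$.

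At step $m$, choose $n_{m+1}>n_m$ and $q'_m\le q_m$ deciding all the strings $u_i^j{\restriction}n_{m+1}$, with different values for $u_i^0$ and $u_i^1$. The resulting values $v^\varepsilon$ of $u^\varepsilon{\restriction}n_{m+1}$ are pairwise distinct.

It is forced that there are strings $s_{\varepsilon,t^\frown i}\supseteq\Phi_m(v^\varepsilon{\restriction}n_m,t)^\frown i$, for $\varepsilon\in2^k$, $t\in2^m$ and $i<2$, such that
$$0\notin\sum_\varepsilon(-1)^{|\varepsilon|}\,\dot I[u^\varepsilon]_{s_{\varepsilon,\rho_\varepsilon}}\quad\text{for every choice of }\rho_\varepsilon\in2^{m+1}\ (\varepsilon\in2^k).\tag{5.4}$$
To see this, work in a generic extension and first choose *infinite* extensions of the prescribed strings. For $\varepsilon\ne\vec0$, choose them arbitrarily. For $\varepsilon=\vec0$, choose each one so that its image under the injection $\pi_{u^{\vec0}}$ avoids the finitely many values that would make an alternating sum of images zero. Sufficiently long initial segments then satisfy (5.4).

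Take $q''_m\le q_m'$ forcing (5.4) for specific strings, and put $\Phi_{m+1}(v^\varepsilon,\rho)=s_{\varepsilon,\rho}$. For all other $v$, use equality in (5.3).

Let $\Phi(u,t)=\bigcup_m\Phi_m(u{\restriction}n_m,t{\restriction}m)$. By (5.3), $\Phi$ is continuous and injective in $t$. The set $\{q''_m:m<\omega\}$ is dense and lies in $M$, so each generic tuple satisfies (5.4) for some $m$. This implies (5.2) for all $t_\varepsilon$, whether or not they lie in the generic extension of $M$. The Claim is proved.

The set $X'=\{\pi_c(\Phi(c,t)):t\in2^\omega\}$ is a perfect subset of $X$ coded in $L[a]$. Suppose it meets $\mathbb R_{<a}$. Then in $L[a]$ we have
$$x_1+\dots+x_k=\pi_c(\Phi(c,t))$$
for some $t$ and some $x_i\in\mathbb R_{a\setminus\{c_i\}}$.

Now consider $\mathbb P^k$ over $L$. Take names $\sigma_i$ for $x_i$ such that $\sigma_i$ does not use coordinate $i$. Some condition $(T_1,\dots,T_k)$ forces that the generic tuple $\dot c$ is $\mathbb C^k$-generic over $M$ and that $\sum_i\sigma_i=\pi_{\dot c}(\Phi(\dot c,t))$ for some $t$.

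By (F1), choose $2k$ distinct reals $u_i^0,u_i^1\in A\cap[T_i]$. Each corner is $\mathbb P^k$-generic over $L$, and its filter contains this condition. So there are $t_\varepsilon$ with
$$\sum_i\sigma_i[u^\varepsilon]=\pi_{u^\varepsilon}\bigl(\Phi(u^\varepsilon,t_\varepsilon)\bigr).$$
Since $\sigma_i[u^\varepsilon]$ does not depend on $\varepsilon_i$, the alternating sum of the left-hand sides is zero. But $(u^j_i)$ is $\mathbb C^{2k}$-generic over $M$ by Lemma 2.1. This contradicts (5.2). ∎

*Proof of Theorem A(2).* Identify each finite $a\subseteq A$ with the join of its members in increasing order. Let $<_a$ be the canonical well-ordering of the reals of $L[a]$. Working in $L[a]$, use $<_a$ to list the real numbers as $(x_\alpha)_{\alpha<\omega_1}$ and the ranges of all schemes as $(X_\alpha)_{\alpha<\omega_1}$.

Construct $D_a$ in $\omega_1$ steps. At step $\alpha$, let $V$ be the span of $\mathbb R_{<a}$ and the countably many points chosen so far. Then $V$ is a countable union of translates of $\mathbb R_{<a}$, so it is Marczewski null by Theorem 5.1. Add the $<_a$-least $y\in X_\alpha\setminus V$. Then add $x_\alpha$ if $x_\alpha\notin V+\mathbb Qy$.

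Thus $D_a$ is a basis of $\mathbb R_a$ modulo $\mathbb R_{<a}$, and it meets every perfect set coded in $L[a]$. The construction is uniform in $a$, so $B=\bigcup_aD_a$ belongs to $H$.

*$B$ is a Burstin basis.* By induction on $|a|$, the span of $B$ contains each $\mathbb R_a$, and hence all reals of $H$. Suppose there were a nontrivial linear relation. Choose $a$ maximal under inclusion such that $D_a$ contributes to it. By (5.1), its contribution lies in $\mathbb R_{<a}$, which is impossible. So $B$ is a Hamel basis.

Every perfect set of $H$ is coded in some $L[a]$, so it meets $B$. If $B$ contained a perfect set $X$, it would also meet the perfect set $2X$, contradicting independence. So $B$ is a Bernstein set.

*$B$ is $\Delta^1_3$.* An *$a$-certificate* is a real coding:

- a countable initial segment of $<_a$;
- the truth value of "$y\in\mathbb R_{<a}$" for every $y$ in the span of the real numbers of that segment;
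- an initial part of the construction of $D_a$ that uses only points and schemes from the segment.

Given the first two items, correctness of the third is arithmetical. The relation $y\in\mathbb R_{<a}$ is $\Sigma^1_2$ in $y,a$. So correctness of the segment and of the positive truth values is $\Sigma^1_2$, while correctness of the negative truth values is $\Pi^1_2$. Every countable initial part of the construction has a certificate in $L[a]$, which remains one in $H$.

Now $x\in B$ iff there are a finite $a\subseteq A$ and an $a$-certificate in which $x$ is chosen. Since $A$ is $\Pi^1_2$, this is $\Sigma^1_3$. Also, $x\notin B$ iff $x$ is a linear combination of finitely many members of $B\setminus\{x\}$. This needs only finitely many certificates, so it too is $\Sigma^1_3$, without any use of choice. ∎

## 6. A coanalytic two-point set

We prove Theorem C, which gives Theorem A(3) by (F3). Work in ZF + (S).

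We use the method of Chad, Knight and Suabedissen [CKS], in which new points are placed on a circle whose radius is transcendental over the earlier data. Our fields will be uncountable but very small, and each radius will encode its stage of the construction.

### 6.1 Stages

Let $\Gamma$ be the set of $\gamma$ such that $L_\gamma\models$ ZFC⁻ and every element of $L_\gamma$ is definable there without parameters. Clearly $\Gamma\subseteq\omega_1^L$.

The set $\Gamma$ is unbounded in $\omega_1^L$. Otherwise $\sup\Gamma$ would be definable in $L_{\omega_1^L}$. The definable elements of that model form a transitive elementary submodel $L_\gamma$, and we would have $\gamma\in\Gamma$ and $\gamma>\sup\Gamma$.

For $\gamma\in\Gamma$, let $z_\gamma\in2^\omega$ be the theory of $L_\gamma$. Write the order type of $\Gamma\cap\gamma$ as $\lambda+k(\gamma)$, where $\lambda$ is zero or a limit and $k(\gamma)<\omega$. We need three standard observations.

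- The set $Z=\{z_\gamma:\gamma\in\Gamma\}$ is $\Pi^1_1$. It consists of the complete consistent extensions of ZFC⁻ + $V=L$ whose term model is well-founded.
- If $\beta<\gamma$ are in $\Gamma$, then $z_\beta\in L_\gamma$.
- The real $z_\gamma$ computes a copy of $L_\gamma$ with its satisfaction relation. Hence $k(\gamma)$, a list of the reals of $L_\gamma$, and a list of the $z_\beta$ for $\beta\in\Gamma\cap\gamma$, with their order, are uniformly arithmetical in $z_\gamma$.

### 6.2 Small fields

A *slalom* is a sequence $S$ of sets $S(n)\subseteq\mathbb Z$ with $|S(n)|\le2^{(n+1)^2}$. It defines the compact set
$$Y_S=\{x:\forall n\ \exists j\in S(n)\ \ j\le2^{2^n}x\le j+1\}.$$
For $\gamma\in\Gamma$, let $F_\gamma$ be the field of reals algebraic over the field generated by $\bigcup\{Y_S:S\in L_\gamma\}$. These fields increase with $\gamma$, and $\mathbb R\cap L_\gamma\subseteq F_\gamma$. Applying (S) to $n\mapsto\lfloor2^{2^n}x\rfloor$ shows that $\bigcup_\gamma F_\gamma=\mathbb R$.

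Minimal polynomials have simple roots. So $F_\gamma$ is the union of the countably many compact sets
$$E=\Bigl\{x\in[-m,m]:\exists\vec u\in Y_{S_1}\times\dots\times Y_{S_l}\ \bigl(f(\vec u,x)=0\ \land\ |\partial_xf(\vec u,x)|\ge\tfrac1m\bigr)\Bigr\},\tag{6.1}$$
where $S_i\in L_\gamma$, $f$ is an integer polynomial and $m\ge1$. By compactness, whether $E$ meets a given closed rational interval is uniformly arithmetical in these data.

The set of pairs $(\vec u,x)$ occurring in (6.1) is compact. By the implicit function theorem, it is covered by finitely many graphs of Lipschitz functions of $\vec u$. Also, $\prod_iY_{S_i}$ is covered by $2^{l(n+1)^2}$ cubes of side $2^{-2^n}$. Hence there is a constant $c_E$ such that, for every $n$,
$$E\text{ is covered by }c_E\,2^{l(n+1)^2}\text{ intervals of length }2^{-2^n}.\tag{6.2}$$

### 6.3 Radii

**Lemma 6.1.** *There are reals $r_\gamma\notin F_\gamma$, uniformly arithmetical in $z_\gamma$, such that $r_\gamma\ge k(\gamma)+1$ and $z_\gamma$ is the sequence of parities of the base 5 digits of $\operatorname{frac}(r_\gamma)$.*

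*Proof.* For $t\in2^\omega$, put
$$\rho(t)=k(\gamma)+1+\sum_{i<\omega}\bigl(2t(i)+z_\gamma(i)\bigr)5^{-i-1}.$$
Every $\rho(t)$ has the required size and digits. If $t{\restriction}N\neq t'{\restriction}N$, then $|\rho(t)-\rho(t')|>5^{-N}$.

Fix $s\in2^{<\omega}$, and let $N=\lfloor2^n/3\rfloor$ with $n$ large. Covering $\{\rho(t):t\supseteq s\}$ takes at least $2^{N-|s|}$ intervals of length $2^{-2^n}$. By (6.2), this set is not contained in any of the sets $E$. Since $E$ is closed, $s$ has a proper extension $s'$ such that the closed base 5 interval determined by $s'$ misses $E$.

Treat the sets $E$ one at a time, always taking the least such extension. This gives a $t$, uniformly arithmetical in $z_\gamma$, with $\rho(t)\notin F_\gamma$. Put $r_\gamma=\rho(t)$. ∎

For $\beta<\gamma$ in $\Gamma$ we have $r_\beta\in L_\gamma$, and so $r_\beta\in F_\gamma$.

Let $C_\gamma$ be the circle of radius $r_\gamma$ about the origin. An *$F_\gamma$-line* is a line defined by an equation over $F_\gamma$. Since $r_\gamma$ is transcendental over $F_\gamma$, no point of $C_\gamma$ lies in $F_\gamma^2$. Therefore
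$$\text{each point of }C_\gamma\text{ lies on at most one }F_\gamma\text{-line.}\tag{6.3}$$

### 6.4 The set

Define $X_\gamma\subseteq C_\gamma$ by recursion on $\gamma\in\Gamma$, writing $X_{<\gamma}=\bigcup_{\beta\in\Gamma\cap\gamma}X_\beta$.

> **Rule.** A point $q\in C_\gamma$ belongs to $X_\gamma$ iff it lies on an $F_\gamma$-line $\ell$ that meets $C_\gamma$ twice, and $j+|\ell\cap X_{<\gamma}|\le2$. Here $j\in\{1,2\}$ is the position of $q$ in the lexicographic order of $\ell\cap C_\gamma$.

Let $X=\bigcup_{\gamma\in\Gamma}X_\gamma$.

**Lemma 6.2.** *$X$ is a two-point set with a perfect subset.*

*Proof.* We show by induction that $X_{<\gamma}\cup X_\gamma$ has no three collinear points. Write $F=F_\gamma$. For $\beta<\gamma$, the coordinates of points of $X_\beta$ are algebraic over $F_\beta(r_\beta)\subseteq F$. So $X_{<\gamma}\subseteq F^2\setminus\{0\}$.

By (6.3), the rule and the induction hypothesis, an $F$-line contains at most two points of $X_{<\gamma}\cup X_\gamma$. Any other line contains at most one point of $X_{<\gamma}$ and at most two points of $C_\gamma$. So suppose that a line which is not an $F$-line contains $q\in X_{<\gamma}$ and distinct $p,p'\in X_\gamma$. Let $\ell\ni p$ and $\ell'\ni p'$ be $F$-lines. Neither contains $q$.

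Parametrize $\ell$ as $p(t)=u+tv$, with $u,v\in F^2$ and $v\ne0$. Then $p=p(t_0)$ for some $t_0$ transcendental over $F$. Write $\ell'=\{y:f(y-q)=1\}$ for a linear form $f$ over $F$, and put $h(t)=f(p(t)-q)$. Collinearity gives $p-q=h(t_0)(p'-q)$. Since $|p'|=|p|$, the equation
$$|h(t)q+p(t)-q|^2=h(t)^2\,|p(t)|^2$$
holds at $t_0$, and hence identically in $t$.

The left side has degree at most 2, and $|p(t)|^2$ has degree 2. So $h$ is constant, and comparing leading coefficients gives $h=\pm1$. If $h=1$, then $p=p'$. If $h=-1$, then $q\cdot p(t)=q\cdot q$ for all $t$. As $q\neq0$, this means that $\ell=\{y:q\cdot y=q\cdot q\}$, which contains $q$. Both cases are contradictory, and the induction is complete.

Every line $\ell$ is an $F_\gamma$-line for all large $\gamma\in\Gamma$. Choose such a $\gamma$ with $k(\gamma)$ greater than the distance from $\ell$ to the origin. The rule then gives $\ell$ exactly two points of $X_{<\gamma}\cup X_\gamma$.

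Finally, let $\gamma_0=\min\Gamma$. The perfect set $\{\sum_{n\ge1}t(n)2^{-2^n}:t\in2^\omega\}\subseteq[0,1)$ lies in $Y_S$ for a recursive slalom $S$. The vertical lines over it are $F_{\gamma_0}$-lines meeting $C_{\gamma_0}$ twice. Their intersections with $C_{\gamma_0}$ form a perfect subset of $X_{\gamma_0}$. ∎

**Lemma 6.3.** *$X$ is $\Pi^1_1$.*

*Proof.* Given $p\in\mathbb R^2$, let $z$ be the sequence of parities of the base 5 digits of $\operatorname{frac}|p|$. If $p\in X$, then $z=z_\gamma$ for some $\gamma\in\Gamma$, and $|p|=r_\gamma$. By §6.1 and Lemma 6.1, this condition on $p$ is $\Pi^1_1$. Assume that it holds. It remains to express $p\in X_\gamma$.

Let $W$ be the set of points of $\bigcup_{\beta\le\gamma}C_\beta$ that are arithmetical in $p$. It has an enumeration that is uniformly arithmetical in the $\omega$-jump $p^{(\omega)}$, and $p\mapsto p^{(\omega)}$ is a $\Delta^1_1$ function.

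Let $q\in W\cap C_\beta$. Write lines in the forms $y=ax+b$ and $x=b$. By (6.1) and compactness, the statement "$q$ lies on an $F_\beta$-line of a given form, with coefficients in given closed rational intervals" is uniformly arithmetical in $q$ and $z_\beta$. By (6.3), there is at most one $F_\beta$-line through $q$. So if that line exists, its coefficients are uniformly arithmetical in $q$ and $z_\beta$. In particular, its intersections with all the circles $C_\delta$, $\delta\le\beta$, lie in $W$.

Thus the rule for a point of $W$ refers only to membership in $X$ of points of $W$ on earlier circles. By induction on $\beta$, the set $X\cap W$ is the unique $Y\subseteq W$ that obeys the rule at every point of $W$, with $Y\cap\bigcup_{\delta<\beta}C_\delta$ in place of $X_{<\beta}$.

Code subsets of $W$ by subsets of $\omega$. Then "$Y$ obeys the rule" is uniformly arithmetical in $Y$ and $p^{(\omega)}$. So $p\in X_\gamma$ iff every $Y\subseteq W$ that obeys the rule contains $p$. This is a $\Pi^1_1$ condition. ∎

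This proves Theorem C and Theorem A(3).

## 7. Optimality

The following proposition transfers classical facts to ZF and completes the proof of Theorem A.

**Proposition 7.1 (ZF).** *Let $e$ be a real.*

1. *No Hamel basis or transcendence basis is $\Sigma^1_1(e)$.*
2. *No Vitali, Luzin or Sierpiński set is $\Sigma^1_1(e)$ or $\Pi^1_1(e)$.*
3. *If some Bernstein set is $\Sigma^1_2(e)$ or $\Pi^1_2(e)$, then $\mathbb R\subseteq L[e]$, so* AC_ω(ℝ) *holds.*

*Proof.* (1) The assertion that a given $\Sigma^1_1(e)$ set $B$ is a basis is $\Pi^1_2(e)$, so we may work in $L[e]$. Choose distinct $b_0,b_1,\ldots\in B$. The closures of the sets $B\setminus\{b_i:i\ge n\}$ are proper analytic subgroups of $\mathbb R$, so they are meager by Pettis's theorem. Their union is $\mathbb R$, a contradiction.

(2) Let $Y$ be $\Sigma^1_1(e)$ or $\Pi^1_1(e)$. In $L[e]$, it is measurable and has the Baire property. The assertion that $Y$ is a Vitali set is $\Pi^1_2(e)$ and fails in $L[e]$, so it fails.

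In $L[e]$, either $Y$ is contained in a meager $F_\sigma$ set, or $Y$ contains a nowhere dense perfect set. Either inclusion is absolute by Shoenfield's theorem, and either prevents $Y$ from being a Luzin set. For Sierpiński sets, use a null $G_\delta$ set and a null perfect set.

(3) The complement of a Bernstein set is a Bernstein set, so we may assume that the set is $\Sigma^1_2(e)$. It has no perfect subset, so it lies in $L[e]$ by Mansfield–Solovay. For each $z\in2^\omega$, it meets the perfect set
$$\Bigl\{\sum_i(2t(i)+z(i))5^{-i-1}:t\in2^\omega\Bigr\},$$
every member of which encodes $z$. Hence $z\in L[e]$. ∎
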